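\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bool}{{\bf B}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Gw}{\mathcal{G}_{\rm wqo}}
\newcommand{\Gb}{\mathcal{G}_{\rm bqo}}
\newcommand{\pf}{\par\noindent\emph{Proof}.\newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Better generation of poset Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a well quasi-ordered poset, of any cardinality. We show in ZFC that the free Boolean algebra over $P$ is generated by a better quasi-ordered sublattice, and that this sublattice can be found inside the lattice generated by $P$. This confirms a conjecture of Abraham, Bonnet and Kubi\'s, in the strongest form in which they asked it. It follows that every Boolean algebra with a well quasi-ordered set of generators has a better quasi-ordered lattice of generators.
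\end{abstract}

\maketitle

\section{Introduction}

The paper of Abraham, Bonnet, Kubi\'s and Rubin, \cite{ABKR}, studies the Boolean algebra whose generators are the elements of a poset and whose only relations are the inequalities of that poset. Two structures are involved:

\begin{definition}
\label{posetalg}
Poset algebras. \newline
Let $P$ be a poset.
\begin{enumerate}
\item [$(\aleph)$] $F(P)$ is the Boolean algebra with generators $x_p$ for $p\in P$, and relations $x_p\leq x_q$ for $p\leq q$.
\item [$(\beth)$] $L(P)$ is the closure of $\{x_p:p\in P\}$ under meet and join in $F(P)$.
\end{enumerate}
\end{definition}

We ask how close to being well ordered a generating lattice of $F(P)$ can be. For an infinite $H\subseteq\omega$, let $[H]^\omega$ be the family of its infinite subsets. The \emph{shift} of $Z\in[H]^\omega$ is $SZ=Z\setminus\{\min Z\}$. An \emph{array} on $H$ is a locally constant function $f$ on $[H]^\omega$. This means that every $Z$ has a finite initial segment $s$ such that $f$ is constant on the members of $[H]^\omega$ which begin with $s$.

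\begin{definition}
\label{wqobqo}
Well and better quasi-orders. \newline
Let $Q$ be a poset.
\begin{enumerate}
\item [$(\aleph)$] $Q$ is wqo if for every sequence $\langle q_n:n<\omega\rangle$ in $Q$ there are $m<n$ with $q_m\leq q_n$.
\item [$(\beth)$] An array $f$ with values in $Q$ is bad if $f(Z)\nleq f(SZ)$ for every $Z$. The poset $Q$ is bqo if there is no such array.
\end{enumerate}
\end{definition}

The second notion is due to Nash-Williams, \cite{NW}. For the equivalence of $(\beth)$ with the definition by barriers, see \cite{Peq}.

The two notions behave differently inside a Boolean algebra. A bqo subset always generates a bqo lattice. But if $R$ is the wqo of Rado, \cite{Rado}, then $L(R)$ contains an infinite antichain (see \cite[Proposition 2.3 and Remark 2.6]{ABK}). So the natural generating lattice of the algebra over a wqo need not even be wqo. One may still hope that a smaller lattice does better.

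Abraham, Bonnet and Kubi\'s, \cite{ABK}, introduced four classes to express this hope. A poset $P$ belongs to $\Gb$ if $F(P)$ is generated, as a Boolean algebra, by a bqo sublattice. It belongs to $\Gb^+$ if such a sublattice exists inside $L(P)$. The classes $\Gw$ and $\Gw^+$ are defined in the same way with wqo sublattices. Conjecture 2 of \cite{ABK} says that every wqo belongs to $\Gb$, or at least to $\Gw$. Question 1.2 there asks the same about each of the four classes, the smallest of which is $\Gb^+$.

The known results come from that paper. The class $\Gb^+$ contains every bqo and every countable wqo. It is closed under order preserving images, finite products, and lexicographic sums over a bqo. A minimal counterexample must have uncountable cofinality. We know of no later progress, even for $\Gw$ (the more recent work \cite{ABDP} concerns another conjecture from \cite{ABK}). In Theorem \ref{mt} we prove that every wqo belongs to $\Gb^+$. This settles the conjecture and all three parts of Question 1.2.

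Our argument resembles the way in which Garti and Shelah, \cite{GS}, rule out long chains in certain poset algebras. They write each member of an alleged chain as a term applied to finitely many ordinals, and they separate the ordinals into a fixed root and a moving part. Then they obtain a contradiction by substituting other ordinals for the moving ones. We treat an alleged bad array in a similar manner, with two differences. The substitution in \cite{GS} is an automorphism which exchanges two tuples, whereas in a wqo we can only move upwards, so our terms are made monotone in their ordinals. Also, a bad array cannot be thinned out to use one term only. The root therefore grows during the argument, and we have to substitute into infinitely many terms in a coherent way.

Some other ingredients have precedents. The proof of Lemma \ref{levels} uses finite sets of minimal elements, as in \cite[Theorem 2.5]{ABK}, and iterates them much as Montalb\'an does for his invariants of scattered linear orders, \cite{Mon}. The order in Lemma \ref{lex} is the classical Hahn order over a partially ordered index set, see \cite{CHH}. The finite descent through a chain of submodels in Definition \ref{resolution} is in the spirit of Davies, \cite{Dav}.

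For a poset $Q$ we write $I(Q)$ for the family of its downward closed subsets, and $\up q$ for $\{q'\in Q:q\leq q'\}$. Families of sets are ordered by inclusion and tuples of ordinals are ordered coordinatewise, unless we say otherwise. A homomorphism from $F(P)$ to $\{0,1\}$ is determined by the set of those $p$ for which $x_p$ is sent to $0$, and the sets which arise are exactly the members of $I(P)$. So by Stone's theorem we may regard $F(P)$ as a field of subsets of $I(P)$, with
$$
x_p=\{D\in I(P):p\notin D\}.
$$

We shall need the following classical facts (see \cite[Proposition 2.2]{ABK} and \cite{Peq}):

\begin{theorem}
\label{basic} Closure properties.
\begin{enumerate}
\item [$(a)$] Every ordinal is bqo, and every bqo is wqo. Subsets, finite products and order preserving images of bqos are bqo. A poset covered by finitely many bqo subsets is bqo.
\item [$(b)$] If $Q$ is bqo then $I(Q)$ is bqo.
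\item [$(c)$] If $Q$ is wqo then $I(Q)$ is well founded. Moreover, every subset of $Q$ has finitely many minimal elements, and each of its members lies above one of them.
\end{enumerate}
\end{theorem}

\qedref{basic}

The division into fixed and moving ordinals, which the Delta-system lemma provides in \cite{GS}, will come from the partition theorem of Nash-Williams (see \cite{GP} or \cite{Peq}). Call an array $f$ of ordinals \emph{increasing} if $f(Z)<f(SZ)$ for every $Z$.

\begin{theorem}
\label{ramsey} Homogeneous arrays. \newline
Let $f$ be an array on $H$.
\begin{enumerate}
\item [$(a)$] If $f$ has finite range, then it is constant on $[K]^\omega$ for some infinite $K\subseteq H$.
\item [$(b)$] If the values of $f$ are ordinals, then it is constant or increasing on $[K]^\omega$ for some infinite $K\subseteq H$.
\end{enumerate}
\end{theorem}

Part $(a)$ is the partition theorem. For $(b)$, apply it to the outcome of comparing $f(Z)$ with $f(SZ)$. The outcome $f(Z)>f(SZ)$ cannot hold throughout $[K]^\omega$. Suppose that equality holds throughout. Given $Z,Z'\in[K]^\omega$, take initial segments $s,s'$ which decide their values, and take $Y\in[K]^\omega$ above both. Then $f(Z)=f(s\cup Y)=f(Y)=f(s'\cup Y)=f(Z')$.

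\qedref{ramsey}

\section{Generators of poset algebras}

Fix a wqo poset $P$. Our first lemma arranges some initial segments of $P$ in countably many levels.

\begin{lemma}
\label{levels} The levels lemma. \newline
There are families $X_n\subseteq I(P)$, for $n<\omega$, such that:
\begin{enumerate}
\item [$(a)$] $X_n$ is closed under arbitrary unions, including the empty union.
\item [$(b)$] $X_n$ is bqo.
\item [$(c)$] For every $p\in P$ there is $n$ with $P\setminus\up p\in X_n$.
\end{enumerate}
\end{lemma}

\pf
Fix an injection $o$ from $P$ into an ordinal. For $p\in P$, let $z_0(p),\ldots,z_{k(p)-1}(p)$ list the minimal elements of $\{z\in P:o(z)<o(p),\ z\nleq p\}$. By recursion on $o(p)$, define the shape $\sigma(p)$ and the finite tuple $\bar o(p)$:
$$
\sigma(p)=\langle\sigma(z_i(p)):i<k(p)\rangle,\qquad
\bar o(p)=\langle o(p)\rangle^\frown\bar o(z_0(p))^\frown\cdots{}^\frown\bar o(z_{k(p)-1}(p)).
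$$
Shapes are hereditarily finite, so there are countably many of them. The shape of $p$ determines the length of $\bar o(p)$.

We show by induction on $o(q)$ that $\sigma(p)=\sigma(q)$ and $\bar o(p)\leq\bar o(q)$ together imply $p\leq q$. If $p\nleq q$ then $o(p)<o(q)$, so $z_i(q)\leq p$ for some $i$. The induction hypothesis gives $z_i(p)\leq z_i(q)$. Hence $z_i(p)\leq p$, contrary to the choice of $z_i(p)$.

Thus, for a fixed shape $\sigma$, the family $\{P\setminus\up p:\sigma(p)=\sigma\}$ is an order preserving image of a subset of a finite power of an ordinal. Let $Y_n$ be the union of these families over the first $n$ shapes, and put $X_n=\{\bigcup J:J\in I(Y_n)\}$. Parts $(a)$ and $(c)$ are immediate, and $(b)$ follows from Theorem \ref{basic}.

\qedref{levels}

The generating lattice will consist of initial segments of a lexicographic order. We recall the properties of such orders.

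\begin{lemma}
\label{lex} The lexicographic order. \newline
Let $(W,\lhd)$ be a strict partial order in which every element has finitely many predecessors. For $\varepsilon,\eta\in 2^W$, let $\varepsilon\sqsubseteq\eta$ mean that $\varepsilon(\tau)<\eta(\tau)$ at every $\lhd$-minimal element of $\{\tau:\varepsilon(\tau)\neq\eta(\tau)\}$. Then:
\begin{enumerate}
\item [$(a)$] $\sqsubseteq$ is a partial order which extends the pointwise order.
\item [$(b)$] Restriction to a downward closed subset of $W$ preserves $\sqsubseteq$.
\item [$(c)$] If $\varepsilon\not\sqsubseteq\eta$, then there is $\tau$ such that $\varepsilon(\tau)=1$, $\eta(\tau)=0$, and $\varepsilon,\eta$ agree at every $\tau'\lhd\tau$.
\end{enumerate}
\end{lemma}

\pf
Only transitivity needs an argument. Assume $\varepsilon\sqsubseteq\eta\sqsubseteq\zeta$, and let $\tau$ be minimal with $\varepsilon(\tau)\neq\zeta(\tau)$. Choose a minimal $\tau'\unlhd\tau$ at which the three functions are not all equal. They agree below $\tau'$, so $\varepsilon(\tau')\leq\eta(\tau')\leq\zeta(\tau')$. Hence $\varepsilon(\tau')<\zeta(\tau')$, and $\tau'=\tau$ by the minimality of $\tau$.

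\qedref{lex}

Next we describe the members of the levels by terms and ordinals. Put $Q^0_m=X_m$ and $Q^{i+1}_m=I(Q^i_m)$. All these posets are bqo under inclusion. Let $\kappa$ be an infinite cardinal with $|Q^i_m|\leq\kappa$ for all $m,i$. Fix a sufficiently large regular $\chi$ and a well ordering $<^*$ of $\mathcal{H}(\chi)$. Let $\mathfrak{A}$ be the structure $(\mathcal{H}(\chi),\in,<^*)$ with constants for the poset $P$, the sequence $\langle X_m:m<\omega\rangle$ and $\kappa$.

For a finite $C\subseteq\kappa+1$ and $\alpha\leq\kappa$, let $N(C,\alpha)\prec\mathfrak{A}$ be the Skolem hull of $C\cup\alpha$. These models increase with $C$, and they increase continuously with $\alpha$. The model $N(C,0)$ is countable. Each $Q^i_m$ is an element of $N(C,0)$ and a subset of $N(C,\kappa)$.

\begin{definition}
\label{resolution} Tests, terms and resolutions. \newline
Let $C\subseteq\kappa+1$ be finite.
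\begin{enumerate}
\item [$(\aleph)$] A \emph{test} is a pair $(m,E)$ with $E\in X_m$. Its \emph{level} is $m$.
\item [$(\beth)$] A \emph{term over} $C$ is a quadruple $T=(C,m,r,e)$ with $m,r<\omega$ and $e\in Q^r_m\cap N(C,0)$. A \emph{thread} of $T$ is a sequence $y_0\in y_1\in\cdots\in y_r=e$. For $\bar\gamma\in(\kappa+1)^r$, let $T(\bar\gamma)$ be the union of the sets $y_0$, over all threads of $T$ such that $y_i\in N(C,\gamma_i)$ for every $i<r$.
\item [$(\gimel)$] The \emph{resolution} of a test $(m,E)$ over $C$ is the following sequence of sets $e_i\in Q^i_m$. Put $e_0=E$. If $e_i\in N(C,0)$, stop and put $r=i$. Otherwise let $\alpha_i<\kappa$ be the ordinal with
$$
e_i\in N(C,\alpha_i+1)\setminus N(C,\alpha_i),
$$
and let $e_{i+1}$ be the least member of $Q^{i+1}_m\cap N(C,\alpha_i)$ which has $e_i$ as an element. We call $(C,m,r,e_r)$ the \emph{term} of the resolution, and $\alpha_0,\ldots,\alpha_{r-1}$ its \emph{ordinals}.
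\end{enumerate}
\end{definition}

The set $e_{i+1}$ exists, because the candidates include $Q^i_m$, are closed under finite intersections, and lie in a well founded poset. The process stops, because $\alpha_0>\alpha_1>\cdots$.

\begin{remark}
\label{resfacts}
For every term $T=(C,m,r,e)$, the set $T(\bar\gamma)$ belongs to $X_m$ and increases with $\bar\gamma$. A resolution as above, with term $T$, has three further properties.
\begin{enumerate}
\item [$(a)$] If $\gamma_i>\alpha_i$ for all $i<r$, then $E\subseteq T(\bar\gamma)$. Indeed, $\langle e_i:i\leq r\rangle$ is one of the threads in the definition of $T(\bar\gamma)$.
\item [$(b)$] No $\alpha_i$ belongs to $C$, since $N(C,\alpha_i+1)\neq N(C,\alpha_i)$.
\item [$(c)$] If $y\in e_{i+1}\cap N(C,\alpha_i)$, then $y\subseteq e_i$. Otherwise $\{z\in e_{i+1}:y\nsubseteq z\}$ would be a smaller candidate for $e_{i+1}$.
\end{enumerate}
\end{remark}

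The next lemma is analogous to the exchange of tuples in \cite{GS}. It substitutes into infinitely many terms, one place at a time. Condition $(b)$ ensures that there is a suitable order in which to do so. An empty intersection of subsets of $P$ is understood to be $P$.

\begin{lemma}
\label{subst} The substitution lemma. \newline
Let $C_0\subseteq C_1\subseteq\cdots$ be finite subsets of $\kappa+1$. For $l<\omega$, let $(m_l,E_l)$ be a test whose resolution over $C_l$ is $\langle e^l_j:j\leq r_l\rangle$, with term $T_l$ and ordinals $\langle\alpha^l_j:j<r_l\rangle$. Let $\bar\gamma^{k,l}\in(\kappa+1)^{r_k}$ for $k<l<\omega$. \newline
Then the following cannot both hold:
\begin{enumerate}
\item [$(a)$] $\bigcap_{k<l}T_k(\bar\gamma^{k,l})\nsubseteq E_l$ for every $l<\omega$.
\item [$(b)$] There are no $k_0<k_1<\cdots$ and $i_\nu<r_{k_\nu}$ such that $\alpha^{k_{\nu+1}}_{i_{\nu+1}}<\gamma^{k_\nu,k_{\nu+1}}_{i_\nu}$ for every $\nu<\omega$.
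\end{enumerate}
\end{lemma}

\pf
Assume both. On the pairs $(k,i)$ with $i<r_k$, define
$$
(l,j)\prec(k,i)\quad\Leftrightarrow\quad(l=k\ \wedge\ j>i)\ \vee\ (l>k\ \wedge\ \alpha^l_j<\gamma^{k,l}_i).
$$
This relation is well founded. Indeed, along an infinite descending sequence the first coordinate does not decrease, and it takes each value finitely often. Keep the last pair for each value. Since $\alpha^l_j$ decreases with $j$, the remaining pairs contradict $(b)$. So we may fix a well ordering of the pairs which extends $\prec$.

Fix $l<\omega$ for the moment. Consider the variables $v_j$ for $j<r_l$, ranging over $Q^j_{m_l}$, and $y^k_i$ for $k<l$ and $i<r_k$, ranging over $Q^i_{m_k}$. We also use $v_{r_l}$ and $y^k_{r_k}$ as names for the constants $e^l_{r_l}$ and $e^k_{r_k}$. An \emph{$l$-solution} is an assignment to the variables under which $\langle v_j:j\leq r_l\rangle$ is a thread of $T_l$, each $\langle y^k_i:i\leq r_k\rangle$ is a thread of $T_k$, and
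$$
\bigcap_{k<l}y^k_0\nsubseteq v_0.
$$
Take a point of $P$ which witnesses $(a)$, and for each $k<l$ take a thread which puts this point into $T_k(\bar\gamma^{k,l})$. This gives an $l$-solution $a_l$ with $a_l(v_j)=e^l_j$ and $a_l(y^k_i)\in N(C_k,\gamma^{k,l}_i)\subseteq N(C_l,\gamma^{k,l}_i)$.

Give $v_j$ the date $\alpha^l_j+1$, and give $y^k_i$ the date $\gamma^{k,l}_i$. List the variables in order of their dates, placing $v_j$ first among the variables of its date. The $v_j$ then appear in decreasing order of $j$, and $v_j$ precedes $y^k_i$ exactly when $(l,j)\prec(k,i)$. The values which $a_l$ gives to the variables preceding $v_j$ all lie in $N(C_l,\alpha^l_j)$.

An \emph{$l$-position} is an assignment to an initial segment of this finite list. We define the \emph{safe} $l$-positions by downward induction on their length.
\begin{enumerate}
\item [$(i)$] A complete assignment is safe if it is an $l$-solution.
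\item [$(ii)$] If the next variable after $b$ is some $y^k_i$, then $b$ is safe if $b^\frown\langle z\rangle$ is safe for some $z$.
\item [$(iii)$] If the next variable after $b$ is $v_j$, then $b$ is safe if for every countable $Y\subseteq b(v_{j+1})$ there is $z\supseteq\bigcup Y$ such that $b^\frown\langle z\rangle$ is safe.
\end{enumerate}
Every safe position extends to a solution (take $Y=\emptyset$ in $(iii)$). The set of safe $l$-positions is definable in $\mathfrak{A}$ from the constants $e^k_{r_k}$, $k\leq l$, so it belongs to $N(C_l,0)$.

We check, by downward induction, that every initial segment $b$ of $a_l$ is safe. Only $(iii)$ needs attention. There $b$ belongs to $N=N(C_l,\alpha^l_j)$. If $b$ is not safe, then some countable $Y\subseteq e^l_{j+1}$ with $Y\in N$ witnesses this. Since $Y\subseteq N$, Remark \ref{resfacts}$(c)$ gives $\bigcup Y\subseteq e^l_j$. But $b^\frown\langle e^l_j\rangle$ is safe by the induction hypothesis, so $Y$ is not a witness. In particular, the empty $l$-position is safe.

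Now we build safe $l$-positions $b_l$ for all $l$ together. We begin with the empty positions, and we extend them while treating the pairs $(k,i)$ along the fixed well ordering. We maintain two conditions:
\begin{enumerate}
\item [$(\alpha)$] The variable $v_i$ is assigned in $b_k$ exactly when $(k,i)$ has been treated.
\item [$(\beta)$] If $(k,i)$ has been treated, then $b_l(y^k_i)$ is defined and $b_l(y^k_i)\subseteq b_k(v_i)$ for every $l>k$.
\end{enumerate}
Each position is extended only finitely often, so limit stages cause no difficulty.

Suppose that it is the turn of $(k,i)$, and let $l>k$. Every $v_j$ which precedes $y^k_i$ in the list for $l$ satisfies $(l,j)\prec(k,i)$, so it is already assigned. Using only $(ii)$, extend $b_l$ safely until $y^k_i$ is assigned, if it is not assigned yet. In the same way, extend $b_k$ until its next variable is $v_i$. For every $l>k$ we have
$$
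b_l(y^k_i)\in b_l(y^k_{i+1})\subseteq b_k(v_{i+1}).
$$
The inclusion is $(\beta)$ for $(k,i+1)$ if $i+1<r_k$, and it is an equality of constants if $i+1=r_k$. The membership holds because $b_l$ extends to a solution. Apply $(iii)$ to $b_k$ and the countable set $Y=\{b_l(y^k_i):l>k\}$, and give $v_i$ the resulting value. Both conditions are preserved.

When all pairs have been treated, complete each $b_l$ to an $l$-solution and put $E'_l=b_l(v_0)\in I(P)$. For $k<l$ we have $b_l(y^k_0)\subseteq E'_k$, by $(\beta)$ if $r_k>0$ and trivially if $r_k=0$. Hence $\bigcap_{k<l}E'_k\nsubseteq E'_l$ for every $l$. The sets $\bigcap_{k<l}E'_k$ therefore form a strictly decreasing sequence in $I(P)$, contrary to Theorem \ref{basic}$(c)$.

\qedref{subst}

We are ready for the conjecture.

\begin{theorem}
\label{mt} The main theorem. \newline
For every wqo poset $P$ there is a sublattice $G$ of $L(P)$ such that:
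\begin{enumerate}
\item [$(\aleph)$] $G$ generates $F(P)$ as a Boolean algebra.
\item [$(\beth)$] $G$ is bqo.
\end{enumerate}
That is, every wqo belongs to $\Gb^+$.
\end{theorem}

Here is the plan. A test $(m,E)$ asks whether a given $D\in I(P)$ is included in $E$. We order $I(P)$ lexicographically by the answers, and $G$ consists of initial segments of this order. Only finitely many tests have priority over a given one, and this yields $(\aleph)$. These tests are obtained by applying terms of lower level to the ordinals of the given test. Consequently, an inclusion $D\subseteq E$ which appears somewhere in a bad array is passed on to the rest of the array, with its ordinals raised. We collect infinitely many such inclusions and contradict the substitution lemma.

\medskip

\pf
Let $W$ be the set of all tests. For $\tau=(n,E)\in W$ we define finite sets $A_d(\tau)\subseteq\kappa+1$. Put $A_0(\tau)=\{0,\kappa\}$. To obtain $A_{d+1}(\tau)$, add to $A_d(\tau)$ both $\alpha$ and $\alpha+1$, whenever $\alpha$ is an ordinal of the resolution of $\tau$ over some $C\subseteq A_d(\tau)$. Put $A(\tau)=A_n(\tau)$.

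For each finite $C\subseteq\kappa+1$ there are countably many terms over $C$. Fix an injection $T\mapsto\#T$ from them into $\omega$. Let $h(\tau)$ be the largest value of $\#T$, where $T$ is the term of the resolution of $\tau$ over a subset of $A(\tau)$. Say that a term $T=(C,m,r,e)$ is \emph{available} at $\tau=(n,E)$ if
$$
C\subseteq A(\tau),\qquad m<n,\qquad \#T\leq h(\tau).
$$
Declare that $(m,T(\bar\gamma))\lhd\tau$ for every such $T$ and every $\bar\gamma\in A(\tau)^r$, and close $\lhd$ under transitivity. Finitely many tests were declared to precede $\tau$, and all of them have a smaller level. By induction on the level, $\lhd$ is a strict partial order in which every test has finitely many predecessors.

For $D\in I(P)$ define $\varepsilon_D\in 2^W$ by letting $\varepsilon_D(m,E)=0$ iff $D\subseteq E$. Note that $D\subseteq P\setminus\up p$ iff $p\notin D$, so $D\mapsto\varepsilon_D$ is injective by Lemma \ref{levels}$(c)$. Using Lemma \ref{lex}, we define a partial order on $I(P)$ by
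$$
D\sqsubseteq D'\quad\Leftrightarrow\quad\varepsilon_D\sqsubseteq\varepsilon_{D'}.
$$
Let $G$ consist of the members of $L(P)$ which are downward closed under $\sqsubseteq$. It is a sublattice of $L(P)$.

To prove $(\aleph)$, fix $p\in P$ and a test $\tau=(n,P\setminus\up p)$. Let $U$ be the finite set consisting of $\tau$ and its predecessors. For $\eta\in 2^U$ put
$$
g_\eta=\{D\in I(P):\varepsilon_D{\restriction}U\sqsubseteq\eta\}.
$$
By Lemma \ref{lex}$(b)$, this set is downward closed under $\sqsubseteq$. Since $\sqsubseteq$ extends the pointwise order,
$$
g_\eta=\bigcup_{\zeta\sqsubseteq\eta}\ \bigcap_{(m,E)\in\zeta^{-1}(0)}\{D\in I(P):D\subseteq E\}.
$$
The set $\{D:D\subseteq E\}$ is the intersection of the generators $x_q$, where $q$ runs over the finitely many minimal elements of $P\setminus E$. So either $g_\eta\in G$ or $g_\eta$ is the unit of $F(P)$. Finally,
$$
x_p=\{D:\varepsilon_D(\tau)=0\}=\bigcup_{\eta(\tau)=0}\Big(g_\eta\setminus\bigcup_{\zeta\sqsubseteq\eta,\ \zeta\neq\eta}g_\zeta\Big).
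$$
Hence $x_p$ lies in the subalgebra generated by $G$.

By Claim \ref{nobad} below, $(I(P),\sqsubseteq)$ is bqo. As $G$ is a family of downward closed subsets of this poset, Theorem \ref{basic} gives $(\beth)$.

\qedref{mt}

\begin{claim}
\label{nobad} No bad arrays. \newline
The poset $(I(P),\sqsubseteq)$ defined above is bqo.
\end{claim}

\pf
Suppose that $Z\mapsto D(Z)$ is a bad array on $H$. Use Lemma \ref{lex}$(c)$ to choose a test $\tau(Z)=(n(Z),E(Z))$ which witnesses $D(Z)\not\sqsubseteq D(SZ)$. We let the choice depend only on the pair $(D(Z),D(SZ))$, so $\tau$ is an array. Write $A_d(Z)$, $A(Z)$ and $h(Z)$ for the objects attached to $\tau(Z)$, and say that a term is available at $Z$ if it is available at $\tau(Z)$. For every $Z$ we have
\begin{equation}
\label{witness}
D(Z)\nsubseteq E(Z)\quad\text{and}\quad D(SZ)\subseteq E(Z).
\end{equation}
Moreover, if $T$ is available at $Z$ and the entries of $\bar\gamma$ lie in $A(Z)$, then
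\begin{equation}
\label{pass}
D(Z)\subseteq T(\bar\gamma)\quad\Rightarrow\quad D(SZ)\subseteq T(\bar\gamma).
\end{equation}

Applying \eqref{witness} to $Z$ and to $SZ$, we see that $E(Z)\nsubseteq E(SZ)$. Each $X_m$ is bqo, so the array $n$ is not constant on any $[K]^\omega$. By Theorem \ref{ramsey} we may shrink $H$ so that
\begin{equation}
\label{grow}
n(Z)<n(SZ)\quad\text{and}\quad h(Z)\leq h(SZ)\quad\text{for all }Z\in[H]^\omega.
\end{equation}

We construct data as in Lemma \ref{subst}, by recursion on $l$. At the beginning of stage $l$ we have an infinite $H_l\subseteq H$ and a finite set $C_l$. For each $k<l$ we also have a term $T_k$ with $r_k$ places and an array $\bar u^l_k$ on $H_l$. We require, for every $Z\in[H_l]^\omega$ and every $k<l$:
\begin{enumerate}
\item [$(A)_l$] $n(Z)>l$ and $C_l\subseteq A_l(Z)$.
\item [$(B)_l$] $T_k$ is available at $Z$.
\item [$(C)_l$] $\bar u^l_k(Z)\in(A_l(Z)\setminus\{0\})^{r_k}$ and $D(Z)\subseteq T_k(\bar u^l_k(Z))$.
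\end{enumerate}
Note that $(A)_l$ implies $A_{l+1}(Z)\subseteq A(Z)$. We start with $H_0=SH$ and $C_0=\emptyset$, for which $(A)_0$ follows from \eqref{grow}. Stage $l$ has two steps.

\medskip

\emph{Step 1}: Lowering the ordinals of the old terms.

For $k<l$ and $Z\in[H_l]^\omega$, let $\bar t^{\,l}_k(Z)$ be the lexicographically least $\bar\gamma$ such that
$$
\bar\gamma\in(A_{l+1}(Z)\setminus\{0\})^{r_k},\qquad\bar\gamma\leq\bar u^l_k(Z),\qquad D(Z)\subseteq T_k(\bar\gamma).
$$
It exists by $(C)_l$. Its coordinates $t^l_{k,i}$ are arrays, since they are determined by $\tau(Z)$, $D(Z)$ and $\bar u^l_k(Z)$. Let $\mathcal{T}_l=\{t^l_{k,i}:k<l,\ i<r_k\}$. For $t\in\mathcal{T}_l$, let $t^-(Z)$ be the largest member of $A_{l+1}(Z)$ below $t(Z)$. This is defined, as $0\in A_{l+1}(Z)$ and $t(Z)>0$.

Choose an infinite $K_l\subseteq H_l$ such that each of the arrays $t$ and $t^-$, for $t\in\mathcal{T}_l$, is constant or increasing on $[K_l]^\omega$. From now on we regard them as arrays on $K_l$. We assert that
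\begin{equation}
\label{tight}
t^-(SZ)<t(Z)\quad\text{for all }t\in\mathcal{T}_l\text{ and }Z\in[K_l]^\omega.
\end{equation}
To see this, let $t=t^l_{k,i}$. By $(B)_l$ and \eqref{pass} we have $D(SZ)\subseteq T_k(\bar t^{\,l}_k(Z))$, and by the choice of $K_l$ we have $\bar t^{\,l}_k(Z)\leq\bar t^{\,l}_k(SZ)$. Suppose that $t^-(SZ)\geq t(Z)$, and replace the $i$-th coordinate of $\bar t^{\,l}_k(SZ)$ by $t^-(SZ)$. The new tuple $\bar\gamma$ still lies above $\bar t^{\,l}_k(Z)$. So its entries are not zero, and $D(SZ)\subseteq T_k(\bar\gamma)$. This contradicts the minimality of $\bar t^{\,l}_k(SZ)$.

\medskip

\emph{Step 2}: Adding a new term.

Put $Z_l=SK_l$ and $(m_l,E_l)=\tau(Z_l)$. For $k<l$ put $\bar\gamma^{k,l}=\bar t^{\,l}_k(Z_l)$. Let $T_l$ and $\langle\alpha^l_j:j<r_l\rangle$ be the term and the ordinals of the resolution of $\tau(Z_l)$ over $C_l$. Since $C_l\subseteq A_l(Z_l)$, we have $\#T_l\leq h(Z_l)$ and
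\begin{equation}
\label{inA}
\alpha^l_j,\ \alpha^l_j+1\in A_{l+1}(Z_l)\quad\text{for all }j<r_l.
\end{equation}

For $j<r_l$, let $V^l_j$ be the set of those arrays $w\in\{t,t^-:t\in\mathcal{T}_l\}$ for which $w(Z_l)>\alpha^l_j$. Define an array $\bar u=\langle u_j:j<r_l\rangle$ on $K_l$ by
$$
u_j(Z)=\min\big(\{\kappa\}\cup\{w(Z):w\in V^l_j\}\big).
$$
Then $u_j(Z)\in A_{l+1}(Z)$ and $u_j(Z)\leq u_j(SZ)$ for every $Z$, and $u_j(Z_l)>\alpha^l_j$.

Let $s$ be a nonempty finite initial segment of $Z_l$ which decides the values of $\tau$ and $\bar u$. Put $H_{l+1}=Z_l\setminus s$. On $[H_{l+1}]^\omega$, let $\bar u^{l+1}_l=\bar u$, and let $\bar u^{l+1}_k=\bar t^{\,l}_k$ for $k<l$. Let $C_{l+1}$ be $C_l$ together with the values of those arrays $t^-$, for $t\in\mathcal{T}_l$, which are constant.

We verify the requirements. Given $Z\in[H_{l+1}]^\omega$, put $Y_i=S^i(s\cup Z)$. Thus $Y_{|s|}=Z$, while $\tau(Y_0)=\tau(Z_l)$ and $\bar u(Y_0)=\bar u(Z_l)$. We have $n(Z)>n(Y_0)>l$ and $C_{l+1}\subseteq A_{l+1}(Z)$, which is $(A)_{l+1}$. For $k<l$, requirements $(B)_{l+1}$ and $(C)_{l+1}$ are immediate. The new term $T_l$ is available at $Y_i$ for every $i\geq 1$, because $(A)_l$ and \eqref{grow} give
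$$
C_l\subseteq A(Y_i),\qquad m_l=n(Y_0)<n(Y_i),\qquad\#T_l\leq h(Y_0)\leq h(Y_i).
$$
In particular $(B)_{l+1}$ holds. By \eqref{witness} and Remark \ref{resfacts}$(a)$,
$$
D(Y_1)\subseteq E_l\subseteq T_l(\bar u(Y_0))\subseteq T_l(\bar u(Y_1)).
$$
If $i\geq 1$ and $D(Y_i)\subseteq T_l(\bar u(Y_i))$, then \eqref{pass} gives
$$
D(Y_{i+1})\subseteq T_l(\bar u(Y_i))\subseteq T_l(\bar u(Y_{i+1})).
$$
So $D(Z)\subseteq T_l(\bar u(Z))$. Also $u_j(Z)\geq u_j(Y_0)>0$ for every $j$. This proves $(C)_{l+1}$, and the recursion is complete.

\medskip

For every $l$, the set $D(Z_l)$ is included in $\bigcap_{k<l}T_k(\bar\gamma^{k,l})$ and not in $E_l$. So condition $(a)$ of Lemma \ref{subst} holds, and therefore condition $(b)$ fails. Let $\langle(k_\nu,i_\nu):\nu<\omega\rangle$ witness its failure, and write
$$
l_\nu=k_{\nu+1},\qquad t_\nu=t^{l_\nu}_{k_\nu,i_\nu}\in\mathcal{T}_{l_\nu},\qquad\beta_\nu=\alpha^{l_\nu}_{i_{\nu+1}},\qquad V_\nu=V^{l_\nu}_{i_{\nu+1}}.
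$$
Thus $\beta_\nu<t_\nu(Z_{l_\nu})$. The array $t_{\nu+1}$ arises from the array $u_{i_{\nu+1}}$ of stage $l_\nu$ by repeated applications of Step 1, and that step never raises a value. Hence
\begin{equation}
\label{below}
t_{\nu+1}(Z)\leq w(Z)\quad\text{for all }w\in V_\nu\text{ and }Z\in[K_{l_{\nu+1}}]^\omega.
\end{equation}
Fix $\nu$ and put $l=l_\nu$. By \eqref{inA} we have $\beta_\nu\leq t_\nu^-(Z_l)$, so there are two cases.

\medskip

\emph{Case 1}: $\beta_\nu<t^-_\nu(Z_l)$.

Here $t^-_\nu\in V_\nu$. By \eqref{below} and \eqref{tight}, every $Z\in[K_{l_{\nu+1}}]^\omega$ satisfies
$$
t_{\nu+1}(SZ)\leq t^-_\nu(SZ)<t_\nu(Z).
$$

\emph{Case 2}: $\beta_\nu=t^-_\nu(Z_l)$.

Since $\beta_\nu+1\in A_{l+1}(Z_l)$, we have $t_\nu(Z_l)=\beta_\nu+1$. Recall that $Z_l=SK_l$. Applying \eqref{tight} to $K_l$ we get $t_\nu(K_l)\geq\beta_\nu+1=t_\nu(SK_l)$. So $t_\nu$ is not increasing, and it is constant with value $\beta_\nu+1$. Applying \eqref{tight} to $Z_l$ we get $t^-_\nu(SZ_l)\leq\beta_\nu=t^-_\nu(Z_l)$. So $t^-_\nu$ is constant as well, and $\beta_\nu\in C_{l+1}$. Finally $t_\nu\in V_\nu$, so every $Z\in[K_{l_{\nu+1}}]^\omega$ satisfies
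$$
t_{\nu+1}(SZ)\leq\beta_\nu+1=t_\nu(Z).
$$

Choose $Z^*=\{z_0<z_1<\cdots\}$ with $z_\nu\in K_{l_{\nu+1}}$. The sets $K_l$ decrease, so $S^\nu Z^*\in[K_{l_{\nu+1}}]^\omega$ for every $\nu$. Put $\delta_\nu=t_\nu(S^\nu Z^*)$. In both cases $\delta_{\nu+1}\leq\delta_\nu$, and in Case 1 the inequality is strict. Hence, for all large $\nu$, Case 2 holds and $\delta_\nu=\beta_\nu+1$ has one fixed value. For such $\nu$,
$$
\beta_{\nu+1}=\beta_\nu\in C_{l_\nu+1}\subseteq C_{l_{\nu+1}}.
$$
But $\beta_{\nu+1}$ is an ordinal of a resolution over $C_{l_{\nu+1}}$. This contradicts Remark \ref{resfacts}$(b)$.

\qedref{nobad}

The theorem passes to arbitrary Boolean algebras. It also identifies the classes of \cite{ABK}, with the help of two published results. The first says that every member of $\Gw^+$ is wqo, \cite[Theorem 2.1]{ABK}. The second says that if $F(P)$ is generated by a well founded sublattice then $P$ has no infinite antichain, \cite[Theorem 1.3]{ABKR}.

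\begin{corollary}
\label{cor} Well and better generation.
\begin{enumerate}
\item [$(\aleph)$] A Boolean algebra is generated by a wqo subset iff it is generated by a bqo sublattice. In particular $\Gw=\Gb$.
\item [$(\beth)$] Each of $\Gw^+$ and $\Gb^+$ is exactly the class of wqo posets.
\item [$(\gimel)$] Every well founded member of $\Gw$ belongs to $\Gb^+$.
\end{enumerate}
Hence parts (1) and (2) of \cite[Question 1.2]{ABK} have positive answers, and the poset sought in part (3) does not exist.
\end{corollary}

\pf
Suppose that $\bool$ is generated by a wqo subset $P$. The map $x_p\mapsto p$ extends to a homomorphism from $F(P)$ onto $\bool$. The image of the lattice $G$ of Theorem \ref{mt} is a sublattice which generates $\bool$, and it is bqo by Theorem \ref{basic}$(a)$. The converse is trivial, so $(\aleph)$ holds.

For $(\beth)$, combine Theorem \ref{mt}, the inclusion $\Gb^+\subseteq\Gw^+$ and the first result quoted above. For $(\gimel)$, a well founded member of $\Gw$ has no infinite antichain by the second result. So it is wqo, and Theorem \ref{mt} applies.

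\qedref{cor}

\begin{remark}
\label{final}
\begin{enumerate}
\item [$(\alpha)$] Complements are needed in part $(\aleph)$ of Theorem \ref{mt}. If a bqo generates $L(P)$ as a lattice, then $P$ itself is bqo, by \cite[Proposition 2.3(d)]{ABK}.
\item [$(\beta)$] One cannot require $G$ to be a chain. Let $P$ be the disjoint union of two mutually incomparable chains, of types $\omega_1$ and $\omega$. The Stone space of $F(P)$ is $(\omega_1+1)\times(\omega+1)$, which is not hereditarily normal. The Stone space of an algebra generated by a chain is linearly orderable, and hence hereditarily normal.
\end{enumerate}
\end{remark}

\end{document}
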